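# A short proof of the Monreal Galán–Nicolau theorem on extremal Nevanlinna–Pick solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monreal Galán and Nicolau proved that the extremal solutions $I$ of a scaled Nevanlinna–Pick problem inherit three regularity properties from the Blaschke product $\Pi$ of the nodes. We derive their whole theorem from the inequality $1-|I|\le K(1-|\Pi|)$, which we prove by writing down one competing solution. In a separate final section we find the optimal power of the logarithm in their third statement. This shows that the logarithm cannot be removed, a question they left open.

## 1. Introduction

Let $\mathbb D$ be the unit disc, $\mathbb T$ the unit circle, and $m$ normalized arc length. Given distinct nodes $z_n\in\mathbb D$ and values $w_n$, a *solution* of the Nevanlinna–Pick problem is an analytic $f:\mathbb D\to\overline{\mathbb D}$ with $f(z_n)=w_n$ for all $n$. We assume that the nodes are the zeros of a Blaschke product $\Pi$. We also assume that the problem is *scaled*: some solution $f_0$ satisfies
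$$s:=\|f_0\|_\infty<1 .$$

Extremal solutions are defined by Nevanlinna's classical theorem ([N]; see [G, Ch. IV]). There are analytic functions $p,q,\sigma$ on $\mathbb D$, with $|\sigma|<1$, $\sigma(0)=0$ and $p\sigma-q\neq0$ off the nodes, such that the solutions are exactly
$$\frac{p-q\varphi}{1-\sigma\varphi},\qquad \varphi:\mathbb D\to\overline{\mathbb D}\ \text{ analytic}.\tag{1}$$
In the usual notation, $p,q,\sigma$ are $P/R,Q/R,S/R$. The constants $\varphi=\lambda\in\mathbb T$ give the *extremal solutions* $I_\lambda$, and these are inner. By (1), the values of all solutions at $z$ fill a closed disc $\Delta(z)$ with boundary $\{I_\lambda(z):\lambda\in\mathbb T\}$. At a node this disc is a point.

Zeros are counted with multiplicity, and Blaschke products may carry a unimodular constant. A Blaschke product is *exponential* if the number of its zeros in $\{2^{-j-1}<1-|z|\le 2^{-j}\}$ is bounded in $j$. It belongs to $\mathcal B_\alpha$ if its zeros $a$ satisfy $\sum(1-|a|)^{1-\alpha}<\infty$. Put
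$$d_n=1-|z_n|,\qquad L(t)=\log(e/t).$$

**Theorem 1** (Monreal Galán–Nicolau [MN, Theorem 1]). *Consider a scaled problem, and let $0<\alpha<1$.*

**(a)** *If $\Pi'$ is in the Hardy space $H^\alpha$, then $I_\lambda'\in H^\alpha$ for every $\lambda\in\mathbb T$.*

**(b)** *If $\Pi$ is exponential, then every $I_\lambda$ is an exponential Blaschke product.*

**(c)** *If $\sum d_n^{1-\alpha}L(d_n)<\infty$, then $I_\lambda\in\mathcal B_\alpha$ for all $\lambda$ outside a set of logarithmic capacity zero.*

### Previous work

Stray [S1] showed that $I_\lambda$ is a Blaschke product for $\lambda$ outside a set of capacity zero. For scaled problems, he showed that the radius of $\Delta(z)$ tends to $1$ as $|\Pi(z)|\to1$, and that $P,Q,R,S\in H^{2+\varepsilon}$ [S2]. In particular $|I_\lambda|\to1$ as $|\Pi|\to1$; see also Tolokonnikov [T].

The only earlier proof of Theorem 1 that I know is the one in [MN]. It uses:

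- both results of [S2];
- Carleson contours, and a maximum principle in the region outside a contour;
- the theory of angular derivatives, for (a) and (b);
- the Cima–Nicolau theorem [CN] on inner functions with derivative in weak $H^1$, for (b);
- Carleson's integral description of $\mathcal B_\alpha$, and a weighted version proved by Green's formula, for (c).

### What is new

The proof in Sections 2 and 3 uses none of the first four items, and it reads the fifth off Jensen's formula. Besides Nevanlinna's theorem, it needs only the Schwarz–Pick lemma, the Hardy–Littlewood maximal theorem, the factorization of inner functions, and the description of capacity by bounded potentials.

The main step is Lemma 3, a sharp quantitative form of the fact that $|I_\lambda|\to1$ as $|\Pi|\to1$. I have not found it in the literature. It holds at every point of the disc, so no contours or boundary derivatives are needed.

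The method also gives the following result. Its proof, in Section 4, is not needed for Theorem 1.

**Theorem 2.** *Let $0<\alpha<1$.*

**(i)** *The conclusion of* (c) *holds under the weaker hypothesis $\sum d_n^{1-\alpha}L(d_n)^{1-\alpha}<\infty$.*

**(ii)** *There is a scaled problem with $\sum d_n^{1-\alpha}L(d_n)^{\beta}<\infty$ for all $0\le\beta<1-\alpha$, for which at most one extremal solution belongs to $\mathcal B_\alpha$.*

Taking $\beta=0$ shows that $\Pi\in\mathcal B_\alpha$ does not suffice in (c). This was left open in [MN].

The constants in $C$, $\lesssim$ and $\asymp$ may depend on the problem, on the exponents, and on the measure $\mu$ below. They do not depend on the point or the radius.

## 2. The inequality

**Lemma 3.** *Every extremal solution $I$ satisfies, throughout $\mathbb D$,*
$$|I|\ge\frac{|\Pi|-s}{1-s|\Pi|},\qquad\text{and hence}\qquad 1-|I|\le K(1-|\Pi|),\quad K=\frac{1+s}{1-s}.\tag{2}$$

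*Proof.* The map $\Phi(w)=(1+w)/(1-w)$ sends $\mathbb D$ onto the right half-plane and increases on $(-1,1)$. Since $\operatorname{Re}\Phi(w)=(1-|w|^2)/|1-w|^2$, we have
$$\Phi(-|w|)\le\operatorname{Re}\Phi(w)\le\Phi(\operatorname{Re}w).$$

Fix $z$. The disc $\Delta(z)$ has a supporting line at $I(z)$. So there is $\xi\in\mathbb T$ such that $\operatorname{Re}\xi f(z)\le\operatorname{Re}\xi I(z)\le|I(z)|$ for every solution $f$. Choose $\eta\in\mathbb T$ with $\eta\Pi(z)=|\Pi(z)|$, and define $f$ by
$$\Phi(\xi f)=\big[\Phi(\xi f_0)-\Phi(-s)\big]+\Phi(-s)\,\Phi(\eta\Pi).$$
The bracket has nonnegative real part and the last term has positive real part, so $f$ maps $\mathbb D$ into $\mathbb D$. At the nodes $\Phi(\eta\Pi)=1$, so $f=f_0$ there. Thus $f$ is a solution, and
$$\Phi(|I(z)|)\ \ge\ \Phi(\operatorname{Re}\xi f(z))\ \ge\ \operatorname{Re}\Phi(\xi f(z))\ \ge\ \Phi(-s)\,\Phi(|\Pi(z)|).$$
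Since $\Phi(-s)\Phi(x)=\Phi\big(\frac{x-s}{1-sx}\big)$, this is the first inequality. The second follows from $1-\frac{x-s}{1-sx}=\frac{(1+s)(1-x)}{1-sx}$. ∎

The bound is sharp: for the data $w_n\equiv-s$, the function $(\Pi-s)/(1-s\Pi)$ is an extremal solution.

## 3. Proof of Theorem 1

### Part (a)

Let $M(\xi)=\sup_{r<1}|\Pi'(r\xi)|$. By the Hardy–Littlewood maximal theorem [D, Theorem 1.9], $\Pi'\in H^\alpha$ implies $M\in L^\alpha(m)$. For almost every $\xi$, the radial limit of $\Pi$ is unimodular, and so $1-|\Pi(r\xi)|\le(1-r)M(\xi)$. The Schwarz–Pick lemma and (2) give
$$|I_\lambda'(r\xi)|\le 2\,\frac{1-|I_\lambda(r\xi)|}{1-r}\le 2K\,M(\xi)\qquad(0\le r<1).$$
Hence $I_\lambda'\in H^\alpha$. ∎

### Part (b)

We compare quadratic means on circles. That such means detect exponential Blaschke products goes back to Verbitskii [V]; we prove what we need.

For an inner function $I$ with zeros $a$ and singular measure $\nu$, put
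$$h_a(z)=1-\left|\frac{z-a}{1-\bar az}\right|^2=\frac{(1-|a|^2)(1-|z|^2)}{|1-\bar az|^2},$$
$$u_I(z)=\sum_a h_a(z)+2\int_{\mathbb T}\frac{1-|z|^2}{|1-\bar\zeta z|^2}\,d\nu(\zeta).$$
Since $1-x\le e^{-x}$, the factorization of $I$ gives $|I|^2\le e^{-u_I}$. For $|a|\le1$ we have $|1-\bar az'|\le|1-\bar az|+|z-z'|$ and $|1-\bar az|\ge1-|z|$. Hence, term by term,
$$\frac{u_I(z)}{1-|z|^2}\le\Big(1+\frac{|z-z'|}{1-|z|}\Big)^2\frac{u_I(z')}{1-|z'|^2}\qquad(z,z'\in\mathbb D).\tag{3}$$

Write $\|v\|_\delta^2=\int|v((1-\delta)\xi)|^2\,dm(\xi)$. Parseval's identity gives $\int|1-\rho\xi|^{-4}dm=(1+\rho^2)/(1-\rho^2)^3$ for $0\le\rho<1$. So, with $d=1-|a|$,
$$\|h_a\|_\delta\asymp\frac{\delta d}{(\delta+d)^{3/2}}\asymp\sqrt\delta\,\min\Big(\frac d\delta,\sqrt{\frac\delta d}\Big).\tag{4}$$

Now let $\Pi$ be exponential, $I=I_\lambda$ and $u=u_I$. By (2),
$$\min(u,1)\lesssim 1-e^{-u/2}\le 1-|I|\le K(1-|\Pi|^2)\le K\sum_n h_{z_n}.$$
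The sum of (4) over the nodes is dominated by two geometric series. Therefore
$$\|\min(u,1)\|_\delta^2\le C\delta .$$

In particular, the set where $u\ge1$ on the circle $|z|=1-\delta$ has measure $O(\delta)$. For small $\delta$, every point of this circle is therefore within $O(\delta)$ of a point of the same circle where $u<1$. By (3), $u\le C$ on the whole circle. Thus $u\lesssim\min(u,1)$ there, and
$$\|u\|_\delta^2\le C\delta\qquad\text{for all small }\delta.$$

Since $2\nu(\mathbb T)\le\|u\|_\delta\to0$, the function $I$ is a Blaschke product. By (4) again,
$$\delta\cdot\#\{a:\ \delta/2<1-|a|\le\delta\}\lesssim\sum_a\|h_a\|_\delta^2\le\|u\|_\delta^2\le C\delta$$
for all small $\delta$. So $I$ is exponential. ∎

### Part (c)

Write $z=(1-\delta)\xi$, and let $d\omega=\delta^{-1-\alpha}\,d\delta\,dm(\xi)$ on $0<\delta\le\frac12$. For an inner function $I$ as above, Jensen's formula gives
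$$\int\log\frac1{|I(z)|}\,dm(\xi)=\nu(\mathbb T)+\sum_a\log\frac1{\max(1-\delta,|a|)}\asymp\nu(\mathbb T)+\sum_a\min(\delta,1-|a|).\tag{5}$$
For $\beta\ge0$ and $0<d\le1$, splitting the integral at $\delta=d$ gives
$$\int_0^{1/2}\min(\delta,d)\,L(\delta)^\beta\,\frac{d\delta}{\delta^{1+\alpha}}\asymp d^{1-\alpha}L(d)^\beta.\tag{6}$$
Consequently
$$\int L(\delta)^\beta\log\frac1{|I|}\,d\omega<\infty\iff\nu=0\ \text{ and }\ \sum_a(1-|a|)^{1-\alpha}L(1-|a|)^\beta<\infty.\tag{7}$$

As in [S1] and [MN], we use Frostman's method of averaging in $\lambda$. The set $\{\lambda:I_\lambda\notin\mathcal B_\alpha\}$ is Borel, by (7) with $\beta=0$. If it had positive capacity, it would carry a probability measure $\mu$ with
$$\sup_{w\in\mathbb C}\int\log\frac1{|w-\lambda|}\,d\mu(\lambda)<\infty .$$
So it suffices to show that $I_\lambda\in\mathcal B_\alpha$ for $\mu$-almost every $\lambda$, whenever $\mu$ is such a measure on $\mathbb T$. Put
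$$g=\log\frac1{|\Pi|},\qquad V=\int\log\frac1{|I_\lambda|}\,d\mu(\lambda).$$

At any point $z$, one of the two solutions $f_0\pm(1-s)\Pi$ has modulus at least $(1-s)|\Pi(z)|$. Schwarz's lemma gives $|\sigma(z)|\le1-\delta$, so (1) implies
$$|p(z)|+|q(z)|\ge(1-s)\,\delta\,|\Pi(z)|.$$
Also $2|I_\lambda|\ge|p-q\lambda|=|\bar q-\bar p\lambda|$. Factoring out the larger of $|p|$ and $|q|$ and using the bound on the potential, we get
$$V(z)\le C+\log\frac1{\max(|p(z)|,|q(z)|)}\le g(z)+CL(\delta).\tag{8}$$
On the other hand, (2) gives $1-|I_\lambda|\le Kg$. Hence
$$\log\frac1{|I_\lambda|}\le2Kg\qquad\text{wherever } g\le\frac1{2K}.\tag{9}$$

Using (9) where $g\le1/(2K)$, and (8) elsewhere, we obtain $V(z)\le CL(\delta)g(z)$. The hypothesis and (7) with $\beta=1$ now give $\int V\,d\omega<\infty$. By Tonelli's theorem and (7) with $\beta=0$, we have $I_\lambda\in\mathcal B_\alpha$ for $\mu$-almost every $\lambda$. ∎

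This completes the proof of Theorem 1.

## 4. Complement: the optimal power of the logarithm

### Proof of Theorem 2(i)

Keep the notation of part (c), and write $L=L(\delta)$. We use the same two cases, but test them at the point $z'=(1-\delta/L)\xi$. By (3),
$$u_{I_\lambda}(z)\le4L\,u_{I_\lambda}(z')\le8L\log\frac1{|I_\lambda(z')|}.$$
If $g(z')\le1/(2K)$, then (9) bounds this by $16KL\,g(z')$. Otherwise $L\lesssim Lg(z')$, and we use $\int u_{I_\lambda}d\mu\le2V$ together with (8). In both cases
$$\int u_{I_\lambda}(z)\,d\mu(\lambda)\lesssim g(z)+L\,g(z').$$

Integrate in $\xi$. Since
$$\int h_a(z)\,dm(\xi)=\frac{(1-|a|^2)(1-|z|^2)}{1-|az|^2}\asymp\min(\delta,1-|a|),$$
formula (5) shows that $u_I$ and $\log(1/|I|)$ have comparable circle means, uniformly in $I$. Therefore
$$\int V(z)\,dm(\xi)\lesssim\sum_n\min\big(\delta,d_nL(\delta)\big)\le\sum_n\min\big(\delta,d_nL(d_n)\big).$$
For the last inequality, both minima equal $\delta$ if $\delta\le d_n$, and $L(\delta)\le L(d_n)$ otherwise. By (6) with $\beta=0$,
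$$\int V\,d\omega\lesssim\sum_n\big(d_nL(d_n)\big)^{1-\alpha}<\infty.$$
We conclude as in part (c). ∎

### An auxiliary problem

By (1) and the maximum principle, if $z$ is not a node, then each point of $\partial\Delta(z)$ is the value at $z$ of exactly one solution, and that solution is extremal. We use this twice to identify extremal solutions.

**Lemma 4.** *There exist a scaled problem whose nodes are the zeros of an exponential Blaschke product, points $\xi_k\in\mathbb T$, and $c>0$ with the following property. Every extremal solution $J$, with at most one exception, satisfies*
$$|J(z)-1|\le e^{-ck}\qquad\text{for } z\in\mathbb D,\quad |z-\xi_k|\le9^{-k},\quad k\ge k_0(J).$$

*Proof.* Use $\Phi$ to move both the variable and the values to the right half-plane $\mathbb H$. Closures are taken in the Riemann sphere, and $X[x]$ denotes the Möbius action of a matrix $X$. For $1<b<2$, let
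$$A(z)=\begin{pmatrix}b&z\\ bz&1\end{pmatrix},\qquad D=\begin{pmatrix}b&0\\0&1\end{pmatrix}.$$
A direct calculation gives
$$\Phi^{-1}(A(z)[x])=-\Phi^{-1}(z)\,\Phi^{-1}(bx).\tag{10}$$

Consider the problem $F(2^j)=W_j$ for $j\ge0$, where $W_0=1$ and $W_j=A(2^j)[W_{j-1}]$. By (10) and induction, $W_j\in[1/b,1]$. In the disc, the data therefore have modulus at most $(b-1)/(b+1)$, and the nodes are $(2^j-1)/(2^j+1)$. These nodes approach $\mathbb T$ geometrically. By Carleson's interpolation theorem [D, Ch. 9], any bounded data on them have an analytic interpolant whose supremum norm is at most a fixed multiple of that of the data. Fix $b$ so close to $1$ that the problem is scaled.

We find the extremal solutions by Schur's algorithm. By (10) and Schwarz's lemma, the solutions of $F(1)=1$ are the functions $A(z)[F_1(z/2)]$, with $F_1:\mathbb H\to\overline{\mathbb H}$ analytic. The remaining conditions become $F_1(2^j)=W_j$. Iterate this, and note that $D$ preserves $\overline{\mathbb H}$. The solutions of the first $n$ conditions are then $\Theta_n(z)[\psi(z)]$, where $\psi:\mathbb H\to\overline{\mathbb H}$ is analytic and
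$$\Theta_n(z)=A(z)A(z/2)\cdots A(z/2^{n-1})D^{-n}=\prod_{j=0}^{n-1}\begin{pmatrix}1&(b/2)^jz\\(2b)^{-j}z&1\end{pmatrix}.$$
These products converge to an entire matrix function $\Theta$ with determinant $\prod_{j\ge0}(1-4^{-j}z^2)$.

By Montel's theorem, the value disc of the full problem at a non-node $z$ is
$$\bigcap_n\Theta_n(z)[\overline{\mathbb H}]=\Theta(z)[\overline{\mathbb H}],$$
and the functions $F^t(z)=\Theta(z)[t]$, for $t\in i\mathbb R\cup\{\infty\}$, are solutions. Hence they are exactly the extremal solutions.

The identity $\Theta(2z)=A(2z)\Theta(z)D^{-1}$ gives
$$F^t(4^kz)=A(2^{2k}z)\cdots A(4z)A(2z)\,\Theta(z)\,[b^{-2k}t].$$
Group the factors $A$ in pairs, and observe that
$$\frac{A(2w)A(w)}{2bw^2}=\mathrm{Id}+O(1/|w|)\qquad(|w|\ge1).$$
The matrix $A(w)$ is invertible for nonreal $w$. So, up to a scalar factor, the product of the $k$ pairs is $G(z)+O(4^{-k})$ uniformly on $|z-i|\le\frac12$, where $G$ is analytic and invertible.

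Let $x_0=G(i)\Theta(i)[0]$. This point lies on $i\mathbb R\cup\{\infty\}$, because $D$ and all $A(iy)$ with $y$ real preserve that circle. For fixed $t\ne\infty$ and $|z-i|\le2^{-k}$, the spherical distance from $F^t(4^kz)$ to $x_0$ is $O(b^{-2k}+2^{-k})$.

Return to the disc, and rotate the data so that $x_0$ corresponds to $1$. Put $\xi_k=\Phi^{-1}(4^ki)$. For large $k$ we have $|\Phi'|\asymp16^k$ on $|z-\xi_k|\le9^{-k}$, and so $|4^{-k}\Phi(z)-i|\le2^{-k}$ there. The lemma follows for any positive $c<\min(2\log b,\log2)$. ∎

### Proof of Theorem 2(ii)

**Step 1: a Blaschke product that is small near the points $\xi_k$.** Let $k$ run over the sufficiently large powers of $2$. For each $k$ put
$$\ell=10^{-k},\qquad y=(k\ell)^{1/\alpha},\qquad n=\lceil k\ell/y\rceil .$$
Then $y/\ell\to0$, $ny\asymp k\ell$ and $ny^{1-\alpha}\asymp1$. Let $B_k$ be the Blaschke product with $n$ equally spaced zeros on the arc $\{(1-y)\xi_ke^{i\theta}:0\le\theta\le\ell\}$. Since $\sum_k k10^{-k}<\infty$, we can form the Blaschke product $B=\prod_kB_k$.

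The sets
$$E_k=\{(1-\delta)\xi_ke^{i\theta}:\ y\le\delta\le2y,\ 0\le\theta\le\ell\}$$
are disjoint, and $E_k$ lies within $9^{-k}$ of $\xi_k$. Each $z\in E_k$ is within $2y$ of at least a constant multiple of $k$ zeros $a$, and each of these has $h_a(z)\gtrsim1$. After decreasing $c$, we therefore have
$$|B|\le e^{-ck}\ \text{ on }E_k,\qquad\omega(E_k)\asymp\ell y^{-\alpha}=1/k.\tag{11}$$

Next we estimate the mean of $1-|B_k|\le\min(1,\sum_ah_a)$ over the circle $z=(1-\delta)\xi_ke^{i\theta}$. The part $|\theta|\le2\ell$ contributes $\lesssim\min(n\delta,\ell)\asymp n\min(\delta,y/k)$. For $2\ell<|\theta|\le\pi$ we have $\sum_ah_a\lesssim ny\delta/(\delta^2+\theta^2)$, so this part contributes $\lesssim k\min(\delta,\ell)$. Since $L(y/k)\asymp L(\ell)\asymp k$, formula (6) gives
$$\int L(\delta)^\beta(1-|B_k|)\,d\omega\lesssim n(y/k)^{1-\alpha}k^\beta+k^{1+\beta}\ell^{1-\alpha}\lesssim k^{\beta-(1-\alpha)}.$$
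We have $1-|B|\le\sum_k(1-|B_k|)$, and $k$ runs over powers of $2$. Hence
$$\int L(\delta)^\beta(1-|B|)\,d\omega<\infty\qquad(0\le\beta<1-\alpha).\tag{12}$$

**Step 2: the nodes.** Let $\tau_w(v)=(v+w)/(1+\bar wv)$. For $v\in\mathbb D$, the mean of $\log(1/|\tau_w(v)|)$ over the circle $|w|=\frac12$ is
$$\log\frac1{\max(|v|,1/2)}\le2(1-|v|).$$
Apply (12), Tonelli's theorem and (7) along a sequence $\beta\uparrow1-\alpha$. For almost every $w$ on this circle, $\Pi_1=\tau_w\circ B$ is then a Blaschke product whose zeros satisfy all the summability conditions in (ii). Excluding countably many $w$, we may also assume that these zeros are simple and differ from the nodes of Lemma 4. Fix such a $w$.

**Step 3: the problem.** Let $\zeta_j$ and $v_j$ be the nodes and values of Lemma 4. Prescribe
$$f=-w\ \text{ at the zeros of }\Pi_1,\qquad f(\zeta_j)=\tau_{-w}\big(\Pi_1(\zeta_j)v_j\big).$$
The nodes of this problem satisfy the conditions in (ii). Its solutions are exactly the functions $\tau_{-w}(\Pi_1\varphi)$, where $\varphi$ solves the problem of Lemma 4. So it is scaled, and its extremal solutions are $I=\tau_{-w}(\Pi_1J)$ with $J$ extremal for that problem.

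For all but at most one $J$, Lemma 4 and (11) give
$$|I|\le2|\Pi_1J-w|\le2|J-1|+3|B|\le5e^{-ck}\qquad\text{on }E_k$$
for all large $k$. Thus infinitely many of the disjoint sets $E_k$ each contribute $\gtrsim k\,\omega(E_k)\asymp1$ to $\int\log(1/|I|)\,d\omega$. This integral diverges, so $I\notin\mathcal B_\alpha$ by (7). ∎
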